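\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cone}[1]{\mathcal{C}_{#1}}
\DeclareMathOperator{\Sp}{Sp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Turing spectra and linear complexity]{Turing spectra of subshifts of
linear complexity: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pavlov and Vanier that the Turing
spectrum of a subshift of linear complexity consists of finitely many cones and
finitely many other degrees, with their number bounded by the slope. The
original proof depends on Cassaigne's theorem on first differences of the
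complexity function and on a coding lemma of Jeandel and Vanier. Ours needs
neither, and rests on two uses of one elementary counting estimate. We also
determine exactly which sets of this form are spectra of subshifts of linear
complexity.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

This note concerns two invariants of a subshift $X$, that is, of a closed
shift-invariant set of bi-infinite sequences over a finite alphabet. The word
complexity $c_n(X)$ counts the words of length $n$ that occur in $X$. The Turing
spectrum $\Sp(X)$ collects the Turing degrees of its points.

Jeandel and Vanier \cite{JV} showed that the spectrum of an infinite minimal
subshift is a union of cones. Uncountably many cones may be needed \cite{HV},
and McCarthy \cite{McC} identified the unions that occur. Pavlov and Vanier
\cite{PV} discovered that much less is possible when $c_n(X)\le tn+O(1)$, a
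condition they call strong linear complexity with index $t$. Our purpose is to
give a simpler proof of their theorem. (Terminology is recalled in
Section~\ref{S:defs}.)

\begin{restatable}{theorem}{thmMain}\label{thm:main}
Let $X$ be a subshift having strong linear complexity with index $t$. Then
$\Sp(X)$ is the union of $c$ cones, $m$ single degrees, and possibly
$\{\zero\}$, where
\[
 c_n(X)\ge (c+m)n-O(1).
\]
In particular $c+m\le t$, and $c+m<t$ unless $t$ is an integer and $c_n(X)-tn$
is bounded.
\end{restatable}

The arXiv version of \cite{PV} states $c+m<t$ with no exception. However, a
Sturmian subshift has index $1$ and a cone as its spectrum, and we will see that
$c+m=t$ is unavoidable in examples for every integer $t\ge1$. The argument in
\cite{PV} gives the strict inequality when $\liminf\,(c_n(X)-tn)=-\infty$, a
case covered by Theorem~\ref{thm:main}.

The difficult step in \cite{PV}, which contains the only earlier proof we know,
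is that each point of $X$ computes its own language. There the language is
rebuilt from its right special words, using Cassaigne's deep theorem \cite{Cas}
that a linearly bounded complexity function has bounded first differences. We
replace all of this by one observation. In an aperiodic point $x$, each subword
lies in at least $n-O(1)$ different subwords of length $n$. So a finite window
of $x$ that misses fewer than $n/2$ of the subwords of length $n$ cannot miss
any short subword, and an approximation to the slope is enough to find such
windows.

The rest of the proof shrinks as well. We count recurrent and non-recurrent
points together, by their languages, which removes the separate count of orbits
in \cite{PV}. And since a point knows its language, we can code information
into it by a plain binary tree of words, with no need for the self-decoding
construction of \cite{JV}.

Several ingredients are not new. The counting estimate (Lemma~\ref{lem:count})
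and its first use (Lemma~\ref{lem:finite}) are arguments of \cite{PV}, with the
assumption of recurrence dropped. The estimate also appears in Bell
\cite[Lemma~5.3]{Bell}, who traces it to joint work with Smoktunowicz and
deduces that omitting a word lowers the upper slope by at least one
\cite[Corollary~5.4]{Bell}. Supplying an algorithm with a rational just below an
upper density is a device from the proof of a theorem of Barzdin'; see
\cite[Theorem~3.4]{DJS}. The nested words and the treatment of a word occurring
only once in Lemma~\ref{lem:degrees} are adapted from \cite{PV}. Our main
contribution is the proof of Lemma~\ref{lem:compute}, together with its use for
decoding.

For completeness we include the converse results of \cite{PV}, using essentially
the same examples.

\begin{restatable}{theorem}{thmReal}\label{thm:real}
Let $U$ be a finite union of cones and $S$ a finite set of degrees. Each of $U$
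and $U\cup S\cup\{\zero\}$ is the spectrum of a subshift with strong linear
complexity.
\end{restatable}

These two theorems leave open the sets that omit $\zero$ and are not unions of
cones. Our last result rules them out, so that Theorem~\ref{thm:real} lists all
the spectra of subshifts with strong linear complexity.

\begin{restatable}{theorem}{thmNoZero}\label{thm:nozero}
If a subshift $X$ has strong linear complexity and $\zero\notin\Sp(X)$, then
$\Sp(X)$ is a finite union of cones.
\end{restatable}

After fixing notation in Section~\ref{S:defs}, we prove Theorem~\ref{thm:main}
in Section~\ref{S:restrict}. Sections~\ref{S:real} and~\ref{S:nozero}, which are
not needed for that proof, treat Theorems~\ref{thm:real} and~\ref{thm:nozero}.

\section{Definitions}\label{S:defs}

\subsection{Subshifts}
Let $\A$ be a finite alphabet and $\sigma$ the left shift on $\A^\ZZ$. A
\textbf{subshift} is a closed set $X\subseteq\A^\ZZ$ with $\sigma X=X$. For
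$x\in\A^\ZZ$ we write $x[i,j]=x(i)\cdots x(j)$. These subwords form the
\textbf{language} $\LL(x)$, and $\LL(X)=\bigcup_{x\in X}\LL(x)$. Because $X$ is
closed, $y\in X$ if and only if $\LL(y)\subseteq\LL(X)$.

A point $x$ is \textbf{aperiodic} if its shifts $\sigma^ix$ are all distinct,
and \textbf{periodic} otherwise. It is \textbf{recurrent} if each of its
subwords occurs in it at least twice (equivalently, each occurs infinitely
often). A nonempty subshift is \textbf{minimal} if all of its points have the
same language; these points are then recurrent. Every nonempty subshift contains
a minimal one.

\subsection{Complexity}
We write $\LL_n(x)$ and $\LL_n(X)$ for the sets of words of length $n$ in
$\LL(x)$ and $\LL(X)$, and $c_n(x)$ and $c_n(X)$ for their sizes. Following
\cite{PV}, $X$ has \textbf{strong linear complexity with index $t$} if
$c_n(X)-tn$ is bounded above.

The only earlier result used for Theorem~\ref{thm:main} is the Morse--Hedlund
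theorem \cite{MH38}: \emph{if $x$ is aperiodic, then $c_n(x)>n$ for all $n$.}
Indeed, otherwise $c_{k+1}(x)=c_k(x)$ for some $k\ge0$. Each word of $\LL_k(x)$
then extends uniquely to the left and to the right, so $x$ has at most $c_k(x)$
distinct shifts. Note that, as a consequence, $x$ is aperiodic exactly when
$c_n(x)$ is unbounded, which depends only on $\LL(x)$.

\subsection{Computability}
Points, languages and reals are coded as binary sequences in the usual way. We
write $a\le_T b$ if $a$ is computable with oracle $b$, and $\deg_T a$ for the
\textbf{Turing degree} of $a$, its class under mutual reducibility. The least
degree is $\zero$. The \textbf{cone} $\cone{\dd}$ consists of all degrees
$\ge\dd$, and $\cone{a}$ abbreviates $\cone{\deg_T a}$. The \textbf{spectrum} of
$X$ is $\Sp(X)=\{\deg_T x: x\in X\}$.

\section{How linear complexity restricts the spectrum}\label{S:restrict}

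\thmMain*

We first show that the aperiodic points of $X$ have at most $t$ languages, then
that each such point computes its language, and finally that each language
contributes either one degree or one cone.

\subsection{The number of languages}

\begin{lemma}\label{lem:count}
Let $x$ be aperiodic, $w\in\LL_k(x)$ and $n\ge k$. Then more than $n-k$ words of
$\LL_n(x)$ contain $w$.
\end{lemma}

\begin{proof}
If every word of $\LL_n(x)$ contains $w$, apply the Morse--Hedlund theorem.
Otherwise $x$ has two consecutive windows of length $n$ of which exactly one
contains $w$. After shifting $x$, and reversing both $x$ and $w$ if necessary,
$x[0,n-1]$ contains $w$ and $x[1,n]$ does not. For $0\le j\le n-k$, the last
occurrence of $w$ in $x[-j,n-1-j]$ is then preceded by exactly $j$ letters. So
these $n-k+1$ words are distinct.
\end{proof}

\begin{lemma}\label{lem:finite}
If a subshift $X$ contains aperiodic points $x_1,\dots,x_r$ with distinct
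languages, then $c_n(X)\ge rn-O(1)$.
\end{lemma}

\begin{proof}
Take $k$ so large that the sets $\LL_k(x_i)$ are distinct, and choose
$v_i\in\LL(x_i)$ containing every word of $\LL_k(x_i)$. If a subword of $x_i$
contains $v_i$, then its set of subwords of length $k$ is exactly $\LL_k(x_i)$,
which determines $i$. We may therefore add the counts from
Lemma~\ref{lem:count} to get $c_n(X)\ge\sum_i(n-|v_i|)$ for all large $n$.
\end{proof}

\subsection{Computing the language from a point}

\begin{lemma}\label{lem:compute}
If $x$ is aperiodic and $c_n(x)=O(n)$, then $\LL(x)\le_T x$.
\end{lemma}

\begin{proof}
Fix a rational $q$ with $q<\limsup c_n(x)/n<q+\frac12$, and an integer $N$ such
that $c_n(x)<(q+\frac12)n$ for all $n\ge N$. These two numbers are built into
the algorithm.

Given $k$, use the oracle $x$ to search for an integer $n\ge\max(N,2k)$ and a
subword $u$ of $x$ having at least $qn$ distinct subwords of length $n$. The
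search ends, since $c_n(x)>qn$ for infinitely many $n$. If some $w\in\LL_k(x)$
did not occur in $u$, then none of those subwords would contain $w$, and
Lemma~\ref{lem:count} would give
\[
 c_n(x)>qn+(n-k)\ge\left(q+\tfrac12\right)n,
\]
contrary to the choice of $N$. So $\LL_k(x)$ is the set of subwords of $u$ of
length $k$.
\end{proof}

\subsection{The degrees of the points with a given language}

For $x\in\A^\ZZ$, put
\[
 D(x)=\{\deg_T y: y\in\A^\ZZ,\ \LL(y)=\LL(x)\}.
\]

\begin{lemma}\label{lem:degrees}
Let $x$ be aperiodic with $c_n(x)=O(n)$. Then $D(x)=\cone{\LL(x)}$ if $x$ is
recurrent, and $D(x)=\{\deg_T x\}$ otherwise.
\end{lemma}

\begin{proof}
Write $L=\LL(x)$. Suppose that some word $w$ occurs exactly once in $x$, and let
$\LL(y)=L$. Shift $y$ so that it has $w$ at the same position as $x$. Any window
of $y$ covering this occurrence appears in $x$, and can appear there only at the
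same position. Hence the shifted $y$ equals $x$, and $D(x)=\{\deg_T x\}$.

Now let $x$ be recurrent. Lemma~\ref{lem:compute} applies to every point with
language $L$, so $D(x)\subseteq\cone{L}$. For the converse, call $u\in L$ an
\emph{enlargement} of $w\in L$ if $u=vwv'$ with $|v|=|v'|\ge1$ and $u$ contains
every word of $L$ of length $|w|$. Each $w\in L$ has two different enlargements
of equal length. Indeed, $w$ occurs in $x$ at two positions $i\ne j$, and since
$\sigma^ix\ne\sigma^jx$, long enough windows centered on these two occurrences
will do. Let $(E_0(w),E_1(w))$ be the first such pair in a fixed computable list
of all pairs of words. The maps $E_0$ and $E_1$ are computable from $L$.

Given $s\in\{0,1\}^\NN$ with $L\le_T s$, fix a letter $w_0\in L$ and set
\[
 w_{k+1}=E_{s(k)}(w_k)\qquad(k\ge0).
\]
Centered at the origin, these words converge to a point $y$ with $\LL(y)=L$ and
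$y\le_T s$. In turn, $y$ computes $L$ by Lemma~\ref{lem:compute}, and hence
computes $E_0$ and $E_1$. Once $w_k$ is known, exactly one of $E_0(w_k)$ and
$E_1(w_k)$ is found at the center of $y$, and this reveals $s(k)$ and $w_{k+1}$.
Thus $s\le_T y$, and $\deg_T s=\deg_T y\in D(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:finite}, the aperiodic points of $X$ have only finitely many
distinct languages $\LL(x_1),\dots,\LL(x_r)$, and
\[
 rn-O(1)\le c_n(X)\le tn+O(1).
\]
Thus $r\le t$, and $r=t$ forces $t$ to be an integer and $c_n(X)-tn$ to be
bounded. Every sequence with one of these languages lies in $X$, and periodic
points are computable. So $\Sp(X)$ is $D(x_1)\cup\dots\cup D(x_r)$, with $\zero$
added if $X$ has a periodic point. By Lemma~\ref{lem:degrees}, each $D(x_i)$ is
a cone or a single degree, which proves the theorem with $c+m=r$.
\end{proof}

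Any single degree that is repeated, equals $\zero$, or lies in one of the cones
can of course be discarded, and this only lowers $m$.

\section{Realizing spectra with linear complexity}\label{S:real}

\thmReal*

\begin{proof}
A finite union of subshifts with strong linear complexity again has strong
linear complexity, and its spectrum is the union of their spectra. It is
therefore enough to realize $\cone{\dd}$ and $\{\zero,\dd\}$ for each degree
$\dd$.

Choose an irrational $\alpha\in(0,1)$ of degree $\dd$. The Sturmian subshift
$S_\alpha$ is the orbit closure of the point
$x(i)=\lfloor(i+1)\alpha\rfloor-\lfloor i\alpha\rfloor$. It is minimal, it has
$c_n(S_\alpha)=n+1$, and the number of $1$s in any of its words of length $n$ is
within $1$ of $n\alpha$ \cite{MH40}. By the last property and
Lemma~\ref{lem:compute}, $\alpha\le_T\LL(x)\le_T x\le_T\alpha$. So
$\Sp(S_\alpha)=D(x)=\cone{\dd}$ by Lemma~\ref{lem:degrees}.

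Next choose $B\subseteq\NN$ of degree $\dd$, let $z\in\{0,1\}^\ZZ$ be the
indicator of $\{2^k:k\in B\}$, and let $Z$ be its orbit closure. A window of $z$
of length $n$ containing two $1$s must start in $(-n,n)$. Hence
$c_n(Z)\le 2n+(n+1)$, and every point of $Z$ other than the shifts of $z$
contains at most one $1$. Since the all-zero point is in $Z$, we get
$\Sp(Z)=\{\zero,\dd\}$.
\end{proof}

These examples also show that the bound in Theorem~\ref{thm:main} is optimal.
For an integer $t\ge1$, take $t$ pairwise incomparable nonzero degrees \cite{KP}
and the union of $t$ corresponding Sturmian subshifts. This union has index $t$,
and its spectrum has $t$ minimal elements. In any decomposition, each of them is
the base of a cone or one of the single degrees, so $c+m\ge t$.

\section{Spectra that omit the computable degree}\label{S:nozero}

We finish by combining our lemmas with a known compactness argument, which
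recovers the language of a minimal subshift from its forbidden words; see
\cite{McC}, and \cite{Salo} for related results on subshifts with finitely many
subsystems.

\thmNoZero*

\begin{proof}
All points of $X$ are aperiodic, so by Lemma~\ref{lem:finite} they have finitely
many languages. Let $x\in X$, and let $Y$ be a minimal subshift of the orbit
closure $Z$ of $x$. By Lemma~\ref{lem:degrees},
$\cone{\LL(Y)}\subseteq\Sp(X)$, and only finitely many cones arise in this way.
It suffices to show that $\LL(Y)\le_T x$.

From each of the finitely many languages of points of $Z\setminus Y$, choose a
word outside $\LL(Y)$. Call a word \emph{good} if it lies in $\LL(x)$ and
contains none of the chosen words. By Lemma~\ref{lem:compute}, $x$ can decide
which words are good. Subwords of good words are good, and $Y$ is the set of
sequences whose subwords are all good. Compactness now gives, for each word $w$:
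\begin{itemize}
\item $w\notin\LL(Y)$ if and only if, for some $n$, no word $vwv'$ with
$|v|=|v'|=n$ is good;
\item $w\in\LL(Y)$ if and only if, for some $n$, every good word of length $n$
contains $w$.
\end{itemize}
For the second item, note that arbitrarily long good words avoiding $w$ would
yield a point of $Y$ avoiding $w$, and all points of $Y$ have language $\LL(Y)$.
Searching for the two kinds of witness in parallel computes $\LL(Y)$ from $x$.
\end{proof}

Pavlov and Vanier \cite[Section~5]{PV} construct a subshift with spectrum
$\cone{\dd_1}\cup\{\dd_2\}$ whenever $\dd_1\le\zero'$. If $\zero<\dd_2<\dd_1$,
this set omits $\zero$. It is not a union of cones, since some degree strictly
above $\dd_2$ lies outside $\cone{\dd_1}$ \cite{KP}. By
Theorem~\ref{thm:nozero}, no subshift with strong linear complexity has this
spectrum. The equivalence announced in the abstract of \cite{PV} should
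therefore be read with the proviso that the spectrum contains $\zero$ or is a
finite union of cones.

\end{document}
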